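\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\newtheorem{cor}{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\s{\subseteq}
\newcommand\br{$\blacktriangleright$\ }
\newcommand\sh{\textsf{\textup{SH}}}
\newcommand\ch{\textsf{\textup{CH}}}
\newcommand\tr{\textsf{\textup{TH}}}
\newcommand\bb{\mathfrak b}
\newcommand\rs{\mathbin\upharpoonright}
\DeclareMathOperator\cf{cf}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\acc{acc}
\DeclareMathOperator\ext{ext}
\DeclareMathOperator\age{age}

\title{Squares, Souslin trees and the optimality of the Erd\H{o}s--Rado theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

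\begin{document}
\begin{abstract}
We show that, for every infinite cardinal $\lambda$, Todorcevic's principle $\square(\lambda^{++})$ entails $\lambda^{++}\nrightarrow(\lambda^{++},\lambda^++2)^2$, whatever the cardinal arithmetic. Thus the positive relation, which is a strengthening of the Souslin Hypothesis, makes $\lambda^{++}$ weakly compact in $L$. One half of the proof is a construction of a $\lambda^{++}$-Souslin tree from $\square(\lambda^{++})$, $2^\lambda=\lambda^+$ and $\bb_{\lambda^+}=\lambda^{++}$. We also show that $\lambda^{++}\rightarrow(\lambda^{++},\lambda^++\lambda)^2$ entails the existence of $0^\sharp$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Trees and partitions}
For a regular uncountable cardinal $\mu$, a \emph{$\mu$-Souslin tree} is a tree of size $\mu$ in which all chains and all antichains have size less than $\mu$. A tree is \emph{$\chi$-complete} if each of its chains of size less than $\chi$ has an upper bound. Write $\sh_\mu$ for the assertion that there are no $\mu$-Souslin trees, and $\ch_\lambda$ for $2^\lambda=\lambda^+$.

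\begin{thm}[Laver and Shelah, \cite{LS}]\label{ls} If there is a weakly compact cardinal above $\lambda$, then $\ch_\lambda$ and $\sh_{\lambda^{++}}$ hold together in some forcing extension.
\end{thm}

It is a long-standing conjecture that the weakly compact cardinal is needed. Two partial converses are the following.

\begin{thm}[Rinot, \cite{Ri}]\label{rinot} If $\ch_\lambda$, $\ch_{\lambda^+}$ and $\sh_{\lambda^{++}}$ hold, then $\lambda^{++}$ is weakly compact in $L$.
\end{thm}

\begin{thm}[Lambie-Hanson and Rinot, \cite{LHR}]\label{lhr} If $\lambda$ is uncountable and $\ch_\lambda$ and $\sh_{\lambda^{++}}$ hold, then $\lambda^{++}$ is Mahlo in $L$.
\end{thm}

The problem has a counterpart in the partition calculus. For ordinals $\alpha,\beta,\gamma$, the relation $\alpha\rightarrow(\beta,\gamma)^2$ says that every graph on $\alpha$ has an independent set of order type $\beta$ or a clique of order type $\gamma$. Erd\H{o}s and Rado \cite{ER} proved that $\ch_\lambda$ entails $\lambda^{++}\rightarrow(\lambda^{++},\lambda^++1)^2$. Two hypotheses that make their theorem optimal are as follows.

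\begin{thm}[Hajnal, \cite{Ha}] $\ch_{\lambda^+}$ entails $\lambda^{++}\nrightarrow(\lambda^{++},\lambda^++2)^2$.
\end{thm}

\begin{thm}[Raghavan and Todorcevic, \cite{RT}]\label{rt} If $\ch_\lambda$ holds and there is a $\lambda^{++}$-Souslin tree, then $\lambda^{++}\nrightarrow(\lambda^{++},\lambda^++2)^2$.
\end{thm}

Sierpi\'nski's coloring gives $2^\lambda\nrightarrow(\lambda^+,\lambda^+)^2$. So $\lambda^{++}\rightarrow(\lambda^{++},\lambda^++2)^2$ implies $\ch_\lambda$, and hence also $\sh_{\lambda^{++}}$. In this way it is deduced in \cite{LHR} that, for uncountable $\lambda$, the positive relation makes $\lambda^{++}$ Mahlo in $L$.

Our main result replaces Hajnal's hypothesis by a square principle.

\begin{thma} For every infinite cardinal $\lambda$, $\square(\lambda^{++})$ entails
$$\lambda^{++}\nrightarrow(\lambda^{++},\lambda^++2)^2.$$
\end{thma}

If $\square(\mu)$ fails at a regular uncountable $\mu$, then $\mu$ is weakly compact in $L$ \cite[(1.10)]{To87}. So the partition analogue of the conjecture is true.

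\begin{cor}\label{c1} For every infinite cardinal $\lambda$, if $\lambda^{++}\rightarrow(\lambda^{++},\lambda^++2)^2$, then $\lambda^{++}$ is weakly compact in $L$.
\end{cor}

The proof splits according to the value of the \emph{bounding number} $\bb_{\lambda^+}$, the least size of a family of functions from $\lambda^+$ to $\lambda^+$ that is unbounded under eventual domination. Note that $\lambda^{++}\le\bb_{\lambda^+}\le2^{\lambda^+}$. When it takes its least possible value, we obtain a Souslin tree.

\begin{thmb} For every infinite cardinal $\lambda$, if $\ch_\lambda$, $\bb_{\lambda^+}=\lambda^{++}$ and $\square(\lambda^{++})$ hold, then there is a $\lambda^+$-complete $\lambda^{++}$-Souslin tree.
\end{thmb}

Thus Theorem~\ref{rinot} needs no bound on $2^{\lambda^+}$.

\begin{cor}\label{c2} If $\ch_\lambda$, $\bb_{\lambda^+}=\lambda^{++}$ and $\sh_{\lambda^{++}}$ hold, then $\lambda^{++}$ is weakly compact in $L$.
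\end{cor}

We next consider longer cliques. Todorcevic proved that the Proper Forcing Axiom entails $\omega_1\rightarrow(\omega_1,\alpha)^2$ for all $\alpha<\omega_1$ (see \cite{To83,RT}), whereas $\bb=\aleph_1$ refutes this already for $\alpha=\omega+2$ \cite{To89}. Raghavan and Todorcevic \cite[\S1]{RT} ask when the same positive relations hold at other successor cardinals. The \emph{transversal hypothesis} $\tr_{\lambda^+}$ asserts that there are $\lambda^{++}$ many functions from $\lambda^+$ to $\lambda$, any two of which agree only on a bounded set.

\begin{thmc} For every infinite cardinal $\lambda$, $\tr_{\lambda^+}$ entails
$$\lambda^{++}\nrightarrow(\lambda^{++},\lambda^++\lambda)^2.$$
\end{thmc}

As $\bb_{\lambda^+}>\lambda^{++}$ implies $\tr_{\lambda^+}$, the role of the bounding number at $\omega_2$ is the opposite of its role at $\omega_1$: the relation $\omega_2\rightarrow(\omega_2,\omega_1+\omega)^2$ \emph{requires} $\bb_{\omega_1}=\aleph_2$. Moreover, the failure of $\tr_{\lambda^+}$ implies the weak Chang conjecture at $\lambda^+$, which in turn implies that $0^\sharp$ exists (see \cite{DK,DL}). So here a weakly compact cardinal is not enough.

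\begin{cor}\label{c3} For every infinite cardinal $\lambda$, if $\lambda^{++}\rightarrow(\lambda^{++},\lambda^++\lambda)^2$, then $0^\sharp$ exists.
\end{cor}

The lower bounds are collected below. Each of the listed assertions implies $\ch_\lambda$ and $\sh_{\lambda^{++}}$.

\begin{center}
\begin{tabular}{c|c|c|c}
Result&$\lambda$&assertion&lower bound\\
\hline
Theorem \ref{lhr}&uncountable&$\ch_\lambda+\sh_{\lambda^{++}}$&Mahlo\\
Theorem \ref{rinot}&arbitrary&$\ch_\lambda+\sh_{\lambda^{++}}+\ch_{\lambda^+}$&weakly compact\\
\hline
Corollary \ref{c2}&arbitrary&$\ch_\lambda+\sh_{\lambda^{++}}+\bb_{\lambda^+}=\lambda^{++}$&weakly compact\\
Corollary \ref{c1}&arbitrary&$\lambda^{++}\rightarrow(\lambda^{++},\lambda^++2)^2$&weakly compact\\
Corollary \ref{c3}&arbitrary&$\lambda^{++}\rightarrow(\lambda^{++},\lambda^++\lambda)^2$&$0^\sharp$
\end{tabular}
\end{center}

We do not prove the full converse of Theorem~\ref{ls}. Corollary~\ref{c2} reduces it to the case $\bb_{\lambda^+}>\lambda^{++}$, in which we obtain a graph but not a tree. Nor do we prove any upper bound; in particular, we do not know whether $\omega_2\rightarrow(\omega_2,\omega_1+2)^2$ is consistent.

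\subsection{Combinatorial constructions}
Both halves of Theorem~A rest on the indexed square that Lambie-Hanson and L\"ucke \cite{LL} derived from $\square(\lambda^{++})$. It is recalled in Section~\ref{prelim}. In each half we build a family of candidates and prove that they cannot all fail. This strategy goes back to the super-Souslin trees of Shelah and Stanley \cite{SS}.

In Section~\ref{trees} we prove Theorem~B. The trees are built from canonical branches along clubs, as in the work of Brodsky and Rinot \cite{BR}. Diamond is replaced by a version of Sierpi\'nski's onto mapping principle, obtained by combining arguments of Hyttinen \cite{Hy} and of Miller and Guzm\'an (see \cite{Gu}). The new point is Lemma~\ref{alive}, which lets us treat $\lambda^+$ many trees at once.

In Section~\ref{graphs} we assume $\bb_{\lambda^+}>\lambda^{++}$. A dominating function then yields a matrix of the kind that Prikry \cite{Pr} obtained by forcing. We combine it with walks on ordinals \cite{To07} along the indexed square. Theorems A and C are proved in Section~\ref{final}.

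\subsection{Notation and conventions}
Throughout the paper, $\lambda$ is an infinite cardinal, $\kappa:=\lambda^+$ and $\mu:=\lambda^{++}$. Note that $\ch_\lambda$ gives $\kappa^\lambda=\kappa$ and $\mu^\lambda=\mu$. For a set of ordinals $C$, let $\acc(C):=\{\beta\in C\mid\sup(C\cap\beta)=\beta>0\}$. A \emph{gap} of $C$ is a pair $(\xi,\delta)$ of consecutive elements of $C$; we also write $(\xi,\delta)$ for the open interval. For $f,g:\kappa\rightarrow\kappa$, we write $f<^*g$ if $f(\nu)<g(\nu)$ for all large enough $\nu<\kappa$.

For an ordinal $\theta$, a \emph{$(\kappa:\theta)$-rectangle} is a pair $(H,Y)$ of subsets of $\mu$, of order types $\kappa$ and $\theta$ respectively, with $\sup(H)\le\min(Y)$. A graph \emph{contains} $(H,Y)$ if every element of $H$ is adjacent to every element of $Y$. A graph that contains no $(\kappa:\theta)$-rectangle has no clique of order type $\kappa+\theta$.

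\section{Indexed squares and subadditive colorings}\label{prelim}

\begin{defn}\label{ind} An \emph{indexed square} is a matrix $\langle C_{\alpha,i}\mid\alpha\in\acc(\mu),\ i(\alpha)\le i<\omega\rangle$, where each $i(\alpha)$ is a natural number, such that:
\begin{enumerate}
\item each $C_{\alpha,i}$ is a club in $\alpha$, and $C_{\alpha,i}\s C_{\alpha,i+1}$;
\item if $\beta\in\acc(C_{\alpha,i})$, then $i(\beta)\le i$ and $C_{\beta,i}=C_{\alpha,i}\cap\beta$;
\item for all $\beta<\alpha$ in $\acc(\mu)$, we have $\beta\in\acc(C_{\alpha,i})$ for all large enough $i$;
\item there are no club $D\s\mu$ and $i<\omega$ such that, for all $\alpha\in\acc(D)$, $i(\alpha)\le i$ and $D\cap\alpha=C_{\alpha,i}$.
\end{enumerate}
\end{defn}

\begin{fact}[Lambie-Hanson and L\"ucke, {\cite[Theorem 3.4]{LL}}]\label{llfact} If $\square(\mu)$ holds, then there is an indexed square.
\end{fact}

This is our only use of $\square(\mu)$. Clause (4) will be used through the next lemma.

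\begin{lemma}\label{wide} Fix an indexed square. Suppose that $i<\omega$, $\epsilon<\mu$, and $A\s\acc(\mu)$ is an unbounded set such that $i(\alpha)\le i$ and $\epsilon\in C_{\alpha,i}$ for all $\alpha\in A$. Then there are $\xi\ge\epsilon$ and $c\s\xi+1$ such that, for unboundedly many $\delta<\mu$, there is $\alpha\in A$ for which $(\xi,\delta)$ is a gap of $C_{\alpha,i}$ and $C_{\alpha,i}\cap(\xi+1)=c$.
\end{lemma}
\begin{proof} By Clause (2), every set of the form $C_{\alpha,i}\cap(\xi+1)$ is either finite or the union of a finite set with some $C_{\beta,i}$, $\beta\le\xi$. So, for a given $\xi$, there are at most $\kappa$ such sets, and it suffices to find $\xi$.

If there is no such $\xi$, then for each $\xi\ge\epsilon$ there is $b(\xi)<\mu$ such that $\delta<b(\xi)$ whenever $(\xi,\delta)$ is a gap of $C_{\alpha,i}$ for some $\alpha\in A$. Let $E$ be the club of limit ordinals above $\epsilon$ that are closed under $b$. Suppose that $\alpha\in A$ and $\beta\in E\cap\alpha$. Then $\xi:=\sup(C_{\alpha,i}\cap\beta)$ is at least $\epsilon$. If $\xi<\beta$, then the next element of $C_{\alpha,i}$ is below $b(\xi)<\beta$, which is absurd. So $\beta\in\acc(C_{\alpha,i})$. As $A$ is unbounded, Clause (2) shows that $D:=\bigcup_{\beta\in E}C_{\beta,i}$ contradicts Clause (4).
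\end{proof}

\begin{fact}[Todorcevic, {\cite[\S9.1]{To07}}]\label{rho} There is a function $\rho:[\mu]^2\rightarrow\kappa$ such that:
\begin{enumerate}
\item for all $\gamma<\mu$ and $\nu<\kappa$, the set $\{\beta<\gamma\mid\rho(\beta,\gamma)\le\nu\}$ has size less than $\kappa$;
\item for all $\beta<\delta<\gamma<\mu$,
$$\rho(\beta,\gamma)\le\max\{\rho(\beta,\delta),\rho(\delta,\gamma)\}\quad\text{and}\quad\rho(\beta,\delta)\le\max\{\rho(\beta,\gamma),\rho(\delta,\gamma)\}.$$
\end{enumerate}
\end{fact}

Fix such a function, and set $\rho(\gamma,\gamma):=0$. By Clause (1), if $\cf(\delta)=\kappa$, then $\rho(\beta,\delta)$ tends to $\kappa$ as $\beta$ tends to $\delta$. By Clause (2),
\begin{equation}\label{ultra}
\text{if }\beta<\delta\le\gamma\text{ and }\rho(\beta,\delta)>\rho(\delta,\gamma),\text{ then }\rho(\beta,\gamma)=\rho(\beta,\delta).
\end{equation}

\section{Souslin trees}\label{trees}
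This section contains the proof of Theorem~B. We assume $\ch_\lambda$ and $\bb_\kappa=\mu$, and we fix an indexed square.

\subsection{Guessing}
\begin{lemma}\label{onto} There are functions $p_\delta:\kappa\rightarrow\mu\times\kappa$, for $\delta<\mu$, such that for every $f:\kappa\rightarrow\mu\times\kappa$ and all large enough $\delta<\mu$, there is $\eta<\kappa$ with $p_\delta(\eta)=f(\eta)$.
\end{lemma}
\begin{proof} Call a family of functions from $\kappa$ to a set $Z$ \emph{matching} if every function from $\kappa$ to $Z$ agrees with one of its members on an unbounded set.

Fix an unbounded family $\mathcal B\s{}^\kappa\kappa$ of size $\mu$ and surjections $e_\xi:\lambda\rightarrow\xi+1$ for $\xi<\kappa$. The functions $\nu\mapsto e_{b(\nu)}(k)$, for $b\in\mathcal B$ and $k<\lambda$, form a matching family for $Z=\kappa$. Indeed, given $f$, there is $b\in\mathcal B$ with $f(\nu)\le b(\nu)$ for unboundedly many $\nu$, and a single $k$ works for unboundedly many of these. A set of size $\mu$ is an increasing union of $\mu$ sets of size $\kappa$, so it also has a matching family of size $\mu$. Let $\{\varphi_\tau\mid\tau<\mu\}$ be one for the set $Z:={}^{<\kappa}(\mu\times\kappa)$.

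We may take the domain of our functions to be $\Delta:=\{(\xi,\nu)\mid\xi\le\nu<\kappa\}$ instead of $\kappa$. For $\delta<\mu$, fix a surjection $s_\delta:\kappa\rightarrow\delta+1$. Let $p_\delta(\xi,\nu):=\varphi_{s_\delta(\xi)}(\nu)(\xi)$ if this is defined, and $p_\delta(\xi,\nu):=(0,0)$ otherwise.

Given $f:\Delta\rightarrow\mu\times\kappa$, find $\tau$ such that $\varphi_\tau(\nu)=\langle f(\xi,\nu)\mid\xi\le\nu\rangle$ for unboundedly many $\nu$. For $\delta\ge\tau$, pick $\xi$ with $s_\delta(\xi)=\tau$, and then pick such a $\nu\ge\xi$. We get $p_\delta(\xi,\nu)=f(\xi,\nu)$.
\end{proof}

\subsection{The trees}
For each $\eta<\kappa$ and $i<\omega$, we construct a downward closed $T=T^{\eta,i}\s{}^{<\mu}2$, ordered by inclusion. Write $T_\alpha:=T\cap{}^\alpha2$ and $T\rs\alpha:=\bigcup_{\beta<\alpha}T_\beta$. The construction is by recursion on $\alpha$. We maintain that $0<|T_\alpha|\le\kappa$ and that every node of $T\rs\alpha$ has an extension in $T_\alpha$.

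As soon as $T_\alpha$ is defined, we fix an enumeration $\langle t_{\alpha,k}\mid k<\kappa\rangle$ of it, with repetitions allowed. We also fix a map $\ext_\alpha:T\rs\alpha\rightarrow T_\alpha$ such that $y\s\ext_\alpha(y)$ for all $y$, and
\begin{equation}\label{extrule}
\text{if }p_\alpha(\eta)=(\beta,k),\ \beta<\alpha\text{ and }y\s t_{\beta,k},\text{ then }t_{\beta,k}\s\ext_\alpha(y).
\end{equation}

Let $T_0:=\{\emptyset\}$, and let $T_{\alpha+1}$ consist of both immediate extensions of each node of $T_\alpha$. Now suppose that $\alpha$ is a limit ordinal. By a \emph{branch} we mean an element of ${}^\alpha2$ whose proper initial segments all lie in $T\rs\alpha$.

If $i(\alpha)\le i$ and $x\in T\rs\alpha$ satisfies $\dom(x)\in C_{\alpha,i}$, we define a branch $b^\alpha_x$ extending $x$ by recursion along $C_{\alpha,i}$. For each gap $(\xi,\delta)$ of $C_{\alpha,i}$ with $\xi\ge\dom(x)$, let
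$$b^\alpha_x\rs\delta:=\ext_\delta(b^\alpha_x\rs\xi),$$
and take unions at accumulation points. By Clause (2) of Definition~\ref{ind}, the union taken at $\beta\in\acc(C_{\alpha,i})$ is $b^\beta_x$. The definition below ensures that $b^\beta_x\in T_\beta$, so the recursion can continue. There are three cases.

\br If $\cf(\alpha)<\kappa$, let $T_\alpha$ consist of all branches. There are at most $\kappa^\lambda=\kappa$ of them.

\br If $\cf(\alpha)=\kappa$ and $i(\alpha)\le i$, let $T_\alpha$ consist of the branches $b^\alpha_x$.

\br If $\cf(\alpha)=\kappa$ and $i(\alpha)>i$, let $T_\alpha$ consist of one branch through each node of $T\rs\alpha$.

In the first and third cases, every node lies on a branch: extend it along a club in $\alpha$ of order type $\cf(\alpha)$, whose accumulation points all fall under the first case. In the second case, first extend the node to a level in $C_{\alpha,i}$.

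This completes the construction. The tree $T$ has size $\mu$ and is $\kappa$-complete. The following are immediate, whenever $b^\alpha_x$ is defined.
\begin{itemize}
\item[(a)] If $\beta\in\acc(C_{\alpha,i})$ and $\beta>\dom(x)$, then $u:=b^\alpha_x\rs\beta$ is equal to $b^\beta_x$, and $b^\alpha_u=b^\alpha_x$.
\item[(b)] For $\xi\in C_{\alpha,i}\setminus\dom(x)$, the node $b^\alpha_x\rs\xi$ depends only on $x$ and $C_{\alpha,i}\cap(\xi+1)$.
\end{itemize}
The tree in which $b^\alpha_x$ is computed will always be the one from which $x$ is taken.

\subsection{Proof of Theorem~B}
Suppose that none of the trees $T^{\eta,i}$ is Souslin. As every node splits, a chain of size $\mu$ would yield an antichain of size $\mu$. So each $T^{\eta,i}$ has an antichain of size $\mu$. Let $U^{\eta,i}$ be the set of proper initial segments of its elements. Then $U^{\eta,i}$ is downward closed and meets every level, and each of its nodes has an extension in $T^{\eta,i}\setminus U^{\eta,i}$.

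Let $\chi$ be a large enough regular cardinal. By $\ch_\lambda$, there is $N\prec H_\chi$ of size $\kappa$, closed under $\lambda$-sequences, that includes $\kappa$ and contains the whole construction together with the sequence of the sets $U^{\eta,i}$. Then $\alpha:=N\cap\mu$ is an ordinal of cofinality $\kappa$, and $T^{\eta,i}\rs\alpha\s N$ for all $\eta$ and $i$.

\begin{lemma}\label{alive} For every limit ordinal $\beta$ with $\alpha<\beta<\mu$, the following holds for all large enough $i<\omega$: $\alpha\in\acc(C_{\beta,i})$ and, for all $\eta<\kappa$ and all $u\in U^{\eta,i}\cap T^{\eta,i}_\alpha$, we have $b^\beta_u\in U^{\eta,i}$.
\end{lemma}
\begin{proof} Suppose that this fails for $\beta$. Then there is an infinite $I\s\omega$ such that, for each $i\in I$, we have $\alpha\in\acc(C_{\beta,i})$ and may pick $\eta_i<\kappa$ and $u_i\in U^{\eta_i,i}\cap T^{\eta_i,i}_\alpha$ with $b^\beta_{u_i}\notin U^{\eta_i,i}$.

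For $i\in I$, we have $i(\alpha)\le i$ and $\cf(\alpha)=\kappa$. So $u_i=b^\alpha_{x_i}$ for some $x_i\in T^{\eta_i,i}\rs\alpha$. By (a), $b^\beta_{x_i}$ is defined and is equal to $b^\beta_{u_i}$.

The sequence $\langle(\eta_i,x_i)\mid i\in I\rangle$ belongs to $N$. By elementarity, there is a limit ordinal $\beta'<\alpha$ such that, for all $i\in I$, $b^{\beta'}_{x_i}$ is defined and is not in $U^{\eta_i,i}$. Pick $i\in I$ with $\beta'\in\acc(C_{\alpha,i})$. By (a), $b^{\beta'}_{x_i}=u_i\rs\beta'$, which is in $U^{\eta_i,i}$. This is a contradiction.
\end{proof}

Fix $i<\omega$ and an unbounded set $A$ of limit ordinals above $\alpha$ such that the conclusion of Lemma~\ref{alive} holds for $i$ and every $\beta\in A$. Let $\xi\ge\alpha$ and $c$ be given by Lemma~\ref{wide}, with $\epsilon:=\alpha$. Put $A':=\{\beta\in A\mid\beta>\xi,\ C_{\beta,i}\cap(\xi+1)=c\}$.

For each $\eta<\kappa$, pick $u_\eta\in U^{\eta,i}\cap T^{\eta,i}_\alpha$. By (b), the node $y_\eta:=b^\beta_{u_\eta}\rs\xi$ is the same for all $\beta\in A'$, and it lies in $U^{\eta,i}$. Pick $z_\eta\in T^{\eta,i}\setminus U^{\eta,i}$ extending $y_\eta$. Let $f(\eta)$ be a pair $(\gamma,k)$ such that $z_\eta$ is the node $t_{\gamma,k}$ of $T^{\eta,i}$.

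By the choice of $\xi$ and $c$, and by Lemma~\ref{onto}, there are $\beta\in A'$ and a gap $(\xi,\delta)$ of $C_{\beta,i}$ such that $\delta>\sup_{\eta<\kappa}\dom(z_\eta)$ and $p_\delta(\eta)=f(\eta)$ for some $\eta<\kappa$. For this $\eta$, \eqref{extrule} gives
$$z_\eta\s\ext_\delta(y_\eta)=b^\beta_{u_\eta}\rs\delta.$$
But $b^\beta_{u_\eta}\in U^{\eta,i}$ and $z_\eta\notin U^{\eta,i}$. This contradiction shows that one of the trees is Souslin. Together with Fact~\ref{llfact}, it proves Theorem~B.\qed

\section{Graphs from a dominating function}\label{graphs}
Throughout this section, we assume $\ch_\lambda$ and $\bb_\kappa>\mu$.

\subsection{Two matrices}
\begin{lemma}\label{matrix} There are functions $g_\gamma,h_\gamma:\kappa\rightarrow\lambda$, for $\gamma<\mu$, such that:
\begin{enumerate}
\item for all $\gamma\ne\gamma'$, we have $h_\gamma(\nu)\ne h_{\gamma'}(\nu)$ for all large enough $\nu<\kappa$;
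\item for every $y\s\mu$ of size $\lambda$, there is an ordinal $\age(y)<\kappa$ such that $\{g_\beta(\nu)\mid\beta\in y\}=\lambda$ whenever $\age(y)\le\nu<\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof} Fix a $<^*$-increasing sequence $\langle f_\gamma\mid\gamma<\mu\rangle$ in ${}^\kappa\kappa$, and an enumeration $\langle z_\xi\mid\xi<\kappa\rangle$ of the subsets of $\kappa$ of size at most $\lambda$. For $y\s\mu$ of size $\lambda$, let $t_y(\nu)$ be the least $\xi$ such that $z_\xi=\{f_\beta(\nu)\mid\beta\in y\}$. There are only $\mu$ such sets $y$. So there is $F:\kappa\rightarrow\kappa$ that is $<^*$-above every $f_\gamma$ and every $t_y$.

For each $\nu<\kappa$, fix a map $e_\nu:\kappa\rightarrow\lambda$ that is injective on $F(\nu)$. Then $h_\gamma(\nu):=e_\nu(f_\gamma(\nu))$ satisfies (1). This part does not use $\ch_\lambda$.

The family $\{z_\xi\mid\xi<F(\nu),\ |z_\xi|=\lambda\}$ has at most $\lambda$ members, so they can be shrunk to pairwise disjoint sets of size $\lambda$. Hence there is $c_\nu:\kappa\rightarrow\lambda$ that maps each of them onto $\lambda$. Let $g_\beta(\nu):=c_\nu(f_\beta(\nu))$. Given $y$, for all large enough $\nu$, the map $\beta\mapsto f_\beta(\nu)$ is injective on $y$ and $t_y(\nu)<F(\nu)$. This gives (2).
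\end{proof}

\subsection{Weights}
Fix an indexed square. For each $i<\omega$, define a sequence $\langle C^i_\gamma\mid0<\gamma<\mu\rangle$ as follows. Let $C^i_{\gamma+1}:=\{\gamma\}$. For a limit ordinal $\gamma$, let $C^i_\gamma:=C_{\gamma,i}$ if $i(\gamma)\le i$, and otherwise let $C^i_\gamma$ be a club in $\gamma$ of order type $\cf(\gamma)$. Clubs of the latter kind have no accumulation points of cofinality $\kappa$. Therefore,
\begin{equation}\label{coh}
\text{if }\delta\in\acc(C^i_\gamma)\text{ and }\cf(\delta)=\kappa,\text{ then }C^i_\gamma\cap\delta=C^i_\delta.
\end{equation}

For $\beta\le\gamma<\mu$, let $W_i(\beta,\gamma)$ be the finite set of ordinals visited by the walk from $\gamma$ to $\beta$. That is, $W_i(\beta,\beta):=\{\beta\}$ and, for $\beta<\gamma$,
$$W_i(\beta,\gamma):=\{\gamma\}\cup W_i(\beta,\min(C^i_\gamma\setminus\beta)).$$
Define the \emph{weight}
$$w_i(\beta,\gamma):=\max\{\rho(\zeta,\gamma)\mid\zeta\in W_i(\beta,\gamma)\}.$$
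Note that $w_i(\beta,\gamma)\ge\rho(\beta,\gamma)$.

\begin{lemma}\label{weights} Suppose that $i<\omega$, $\delta\le\gamma<\mu$ and $\cf(\delta)=\kappa$. Then $w_i(\beta,\gamma)=w_i(\beta,\delta)$ for all large enough $\beta<\delta$.
\end{lemma}
\begin{proof} We first show, by induction on $\gamma\ge\delta$, that there is a finite $u\s[\delta,\gamma]$ such that, for all large enough $\beta<\delta$,
$$W_i(\beta,\gamma)=u\cup(W_i(\beta,\delta)\cap\delta).$$
If $\gamma=\delta$ or $\delta\in\acc(C^i_\gamma)$, then $u:=\{\gamma\}$ works, by \eqref{coh}. Otherwise $C^i_\gamma\cap\delta$ is bounded in $\delta$. Then, for all large enough $\beta<\delta$, the first step of the walk goes to $\min(C^i_\gamma\setminus\delta)$, and the induction hypothesis applies to this ordinal.

Let $\nu:=\max\{\rho(\zeta,\gamma)\mid\zeta\in u\cup\{\delta\}\}$. For all large enough $\zeta<\delta$, we have $\rho(\zeta,\delta)>\nu$, and hence $\rho(\zeta,\gamma)=\rho(\zeta,\delta)$ by \eqref{ultra}. So, for all large enough $\beta<\delta$, both weights are equal to $\max\{\rho(\zeta,\delta)\mid\zeta\in W_i(\beta,\delta)\cap\delta\}$.
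\end{proof}

\subsection{The graphs}
For $i<\omega$, let $G_i$ be the graph on $\mu$ in which $\beta<\gamma$ are adjacent iff
$$g_\beta(\nu)=h_\gamma(\nu),\quad\text{where }\nu:=w_i(\beta,\gamma).$$

\begin{thm}\label{large} None of the graphs $G_i$ contains a $(\kappa:2)$-rectangle, and at least one of them has no independent set of size $\mu$.
\end{thm}
\begin{proof} Suppose that $G_i$ contains a $(\kappa:2)$-rectangle $(H,\{\gamma,\gamma'\})$, and let $\delta:=\sup(H)$. By Lemma~\ref{weights}, for all large enough $\beta\in H$, both $w_i(\beta,\gamma)$ and $w_i(\beta,\gamma')$ are equal to $\nu:=w_i(\beta,\delta)$. So $h_\gamma(\nu)=g_\beta(\nu)=h_{\gamma'}(\nu)$. As $\nu\ge\rho(\beta,\delta)$, these ordinals $\nu$ are unbounded in $\kappa$. This contradicts Lemma~\ref{matrix}(1).

Next, suppose that each $G_i$ has an independent set $X_i$ of size $\mu$. Call a pair $(\xi,\delta)$ \emph{$i$-good} if $|X_i\cap(\xi,\delta)|\ge\lambda$. For every such pair, fix a set $y^i_{\xi,\delta}\s X_i\cap(\xi,\delta)$ of size $\lambda$. Define the \emph{$i$-cost} of the pair to be the supremum of $\age(y^i_{\xi,\delta})$ and of the ordinals $w_i(\beta,\delta)$ for $\beta\in y^i_{\xi,\delta}$. The cost is less than $\kappa$.

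\begin{claim} For club many $\beta<\mu$, for every $i\ge i(\beta)$, the $i$-good gaps of $C_{\beta,i}$ are cofinal in $\beta$.
\end{claim}
\begin{proof} Suppose not. By Fodor's lemma, there are $i<\omega$, $\epsilon<\mu$ and unboundedly many $\beta$ such that $i(\beta)\le i$, $\epsilon\in C_{\beta,i}$, and $C_{\beta,i}$ has no $i$-good gap $(\xi,\delta)$ with $\xi\ge\epsilon$. By Lemma~\ref{wide}, there is $\xi\ge\epsilon$ such that these clubs have gaps $(\xi,\delta)$ with $\delta$ arbitrarily large. But $(\xi,\delta)$ is $i$-good for all large enough $\delta$.
\end{proof}

\begin{claim} There are $\alpha<\mu$ of cofinality $\kappa$, $i\ge i(\alpha)$ and $\eta<\kappa$ such that the $i$-good gaps of $C_{\alpha,i}$ of $i$-cost at most $\eta$ are cofinal in $\alpha$.
\end{claim}
\begin{proof} Let $\beta$ be a point of countable cofinality in the club of the previous claim. For each $i\ge i(\beta)$, choose countably many $i$-good gaps of $C_{\beta,i}$ that are cofinal in $\beta$. Let $\eta_\beta<\kappa$ bound all of their costs.

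Fix $\eta$ such that $S:=\{\beta\mid\eta_\beta=\eta\}$ is unbounded in $\mu$, and let $\alpha$ be the supremum of the first $\kappa$ elements of $S$. By Clause (3) of Definition~\ref{ind}, there is $i\ge i(\alpha)$ such that $S\cap\acc(C_{\alpha,i})$ is cofinal in $\alpha$. For $\beta$ in this set, $i(\beta)\le i$ and every gap of $C_{\beta,i}$ is a gap of $C_{\alpha,i}$.
\end{proof}

Fix such $\alpha$, $i$ and $\eta$, and pick $\gamma\in X_i\setminus\alpha$. By Lemma~\ref{weights} and Fact~\ref{rho}(1), there is an $i$-good gap $(\xi,\delta)$ of $C_{\alpha,i}$, of $i$-cost at most $\eta$, which is so high that:
\begin{itemize}
\item $w_i(\beta,\gamma)=w_i(\beta,\alpha)$ for all $\beta\in(\xi,\delta)$;
\item $\nu:=\rho(\delta,\alpha)$ is greater than $\eta$.
\end{itemize}
Put $y:=y^i_{\xi,\delta}$, and let $\beta\in y$. Then $W_i(\beta,\alpha)=\{\alpha\}\cup W_i(\beta,\delta)$. Every $\zeta\in W_i(\beta,\delta)$ satisfies $\rho(\zeta,\delta)\le w_i(\beta,\delta)\le\eta$, and so
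$$\rho(\zeta,\alpha)\le\max\{\rho(\zeta,\delta),\rho(\delta,\alpha)\}=\nu,$$
with equality for $\zeta=\delta$. Thus $w_i(\beta,\gamma)=w_i(\beta,\alpha)=\nu$ for \emph{every} $\beta\in y$.

Since $\nu>\age(y)$, there is $\beta\in y$ with $g_\beta(\nu)=h_\gamma(\nu)$. Then $\beta$ and $\gamma$ are elements of $X_i$ that are adjacent in $G_i$. This is a contradiction.
\end{proof}

\section{Proofs of Theorems A and C}\label{final}

\subsection{Proof of Theorem~A}
Assume $\square(\mu)$. There are three cases.

\br If $2^\lambda>\kappa$, then Sierpi\'nski's coloring gives $\mu\nrightarrow(\kappa,\kappa)^2$.

\br If $2^\lambda=\kappa$ and $\bb_\kappa=\mu$, then there is a $\mu$-Souslin tree by Theorem~B, and Theorem~\ref{rt} applies.

\br If $2^\lambda=\kappa$ and $\bb_\kappa>\mu$, then Fact~\ref{llfact} and Theorem~\ref{large} give a graph on $\mu$ with no independent set of size $\mu$ and no clique of order type $\kappa+2$.

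In each case, $\mu\nrightarrow(\mu,\kappa+2)^2$.\qed

\subsection{Proof of Theorem~C}
As above, we may assume $\ch_\lambda$. The theorem then follows from the next two propositions, neither of which uses a square principle.

\begin{prop} Suppose that $\ch_\lambda$ holds and $\bb_\kappa>\mu$. Then there is $c:[\mu]^2\rightarrow\lambda$ such that $c[H\times Y]=\lambda$ for every $(\kappa:\lambda)$-rectangle $(H,Y)$. In particular, $\mu\nrightarrow(\kappa+\lambda,\kappa+\lambda)^2$.
\end{prop}
\begin{proof} With the functions of Lemma~\ref{matrix}, let $c(\beta,\gamma):=g_\gamma(\rho(\beta,\gamma))$ for $\beta<\gamma$. Given $(H,Y)$, let $\delta:=\sup(H)$. Pick $\beta\in H$ such that $\nu:=\rho(\beta,\delta)$ exceeds $\age(Y)$ and $\rho(\delta,\gamma)$ for all $\gamma\in Y$. By \eqref{ultra}, $c(\beta,\gamma)=g_\gamma(\nu)$ for all $\gamma\in Y$, and these values exhaust $\lambda$. The pairs of color $0$ form a graph that witnesses the last assertion.
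\end{proof}

\begin{prop} Suppose that $\tr_\kappa$ holds and $\bb_\kappa=\mu$. Then there is a graph on $\mu$ that contains no $(\kappa:\omega)$-rectangle and has no independent set of size $\mu$.
\end{prop}
\begin{proof} Let $\langle h_\gamma\mid\gamma<\mu\rangle$ witness $\tr_\kappa$. Let $\langle f_\gamma\mid\gamma<\mu\rangle$ be $<^*$-increasing and unbounded in ${}^\kappa\kappa$. Let $D_\gamma$ be the club consisting of $0$ and the limit ordinals below $\kappa$ that are closed under $f_\gamma$. For $\gamma<\gamma'$, the set $D_{\gamma'}\setminus D_\gamma$ is bounded in $\kappa$. For $x<\kappa$, put
$$d_\gamma(x):=\max(D_\gamma\cap(x+1)).$$
Declare $\beta<\gamma$ to be adjacent iff
$$h_\beta(\nu)=h_\gamma(\nu),\quad\text{where }\nu:=d_\gamma(\rho(\beta,\gamma)).$$

\begin{claim} The graph contains no $(\kappa:\omega)$-rectangle.
\end{claim}
\begin{proof} Suppose that it contains $(H,\{\gamma_n\mid n<\omega\})$, with $\gamma_0<\gamma_1<\cdots$, and let $\delta:=\sup(H)$. Pick $\nu^*\in\bigcap_nD_{\gamma_n}$ so large that, for all $n$:
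\begin{itemize}
\item $\rho(\delta,\gamma_n)<\nu^*$;
\item $D_{\gamma_{n+1}}\setminus\nu^*\s D_{\gamma_n}$;
\item $h_{\gamma_n}(\nu)\ne h_{\gamma_{n+1}}(\nu)$ for all $\nu\ge\nu^*$.
\end{itemize}
Pick $\beta\in H$ with $w:=\rho(\beta,\delta)>\nu^*$. By \eqref{ultra}, $\rho(\beta,\gamma_n)=w$ for all $n$. The ordinals $d_{\gamma_n}(w)$ are at least $\nu^*$ and form a non-increasing sequence. So, for some $n$, the ordinals $d_{\gamma_n}(w)$ and $d_{\gamma_{n+1}}(w)$ have a common value $\nu$. Then $h_{\gamma_n}(\nu)=h_\beta(\nu)=h_{\gamma_{n+1}}(\nu)$, contradicting the choice of $\nu^*$.
\end{proof}

\begin{claim} Every $X\s\mu$ of size $\mu$ contains two adjacent ordinals.
\end{claim}
\begin{proof} For $\nu<\kappa$ and $k<\lambda$, let $X_{\nu,k}:=\{\gamma\in X\mid h_\gamma(\nu)=k\}$. Fix $\delta<\mu$ such that each of these $\kappa$ many sets is either a subset of $\delta$ or has $\kappa$ many elements below $\delta$. Fix $\eta<\kappa$ such that $X':=\{\gamma\in X\mid\gamma>\delta,\ \rho(\delta,\gamma)=\eta\}$ is unbounded in $\mu$.

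The family $\{f_\gamma\mid\gamma\in X'\}$ is unbounded under $<^*$. So there is $x<\kappa$ such that $\{f_\gamma(x)\mid\gamma\in X'\}$ is unbounded in $\kappa$. The pair $(d_\gamma(x),h_\gamma(d_\gamma(x)))$ takes at most $\lambda$ many values. Hence there are $\nu$ and $k$ such that, letting
$$X'':=\{\gamma\in X'\mid d_\gamma(x)=\nu,\ h_\gamma(\nu)=k\},$$
the set $\{f_\gamma(x)\mid\gamma\in X''\}$ is still unbounded in $\kappa$.

As $X_{\nu,k}\supseteq X''$ is not a subset of $\delta$, it has $\kappa$ many elements below $\delta$. By Fact~\ref{rho}(1), we may pick $\beta\in X_{\nu,k}\cap\delta$ with $w:=\rho(\beta,\delta)>\max\{x,\eta\}$. Then pick $\gamma\in X''$ with $f_\gamma(x)>w$.

By \eqref{ultra}, $\rho(\beta,\gamma)=w$. No ordinal in the interval $(x,w]$ is closed under $f_\gamma$, so $d_\gamma(w)=d_\gamma(x)=\nu$. Since $h_\beta(\nu)=k=h_\gamma(\nu)$, the ordinals $\beta$ and $\gamma$ are adjacent.
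\end{proof}
This completes the proof of the proposition, and of Theorem~C.
\end{proof}

\end{document}
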